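# An elementary proof of the Forstnerič–Winkelmann theorem on dense holomorphic discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forstnerič and Winkelmann proved that in a connected complex manifold the holomorphic discs with dense image are dense among all holomorphic discs, and that this fails for some singular surface. We give a short, self-contained proof of both statements. The first comes from the contraction principle, an explicit change of variable and Baire's theorem. The second comes from Rouché's theorem on a cubic surface. We use no Stein theory, no Mergelyan theorem, no Riemann mapping theorem and no Kobayashi hyperbolicity.

## 1. Introduction

Let $\Delta\subset\mathbb C$ be the open unit disc. Let $\mathrm{Hol}(\Delta,X)$ be the space of holomorphic maps $\Delta\to X$, with the topology of locally uniform convergence. Manifolds are second countable.

**Theorem** (Forstnerič–Winkelmann [FW, Theorem 1]).

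**(a)** *For every connected complex manifold $X$, the maps with dense image form a dense subset of $\mathrm{Hol}(\Delta,X)$.*

**(b)** *This fails for some irreducible compact singular complex surface.*

### Previous proofs

Winkelmann [W] showed that discs with dense image exist and asked whether they are dense. The proof of (a) in [FW] attaches the segment $[1,2]$ to the disc, approximates by a map holomorphic near $\overline\Delta\cup[1,2]$, returns to $\Delta$ by Riemann maps, and iterates.

The simplest proof I know in the literature is Kusakabe's [K, §2], written for a more general statement. It replaces the iteration by Baire's theorem and keeps the other steps. In both proofs the main difficulty lies in a quoted result, Forstnerič's Mergelyan theorem for manifold-valued maps [F1, Theorem 3.2]. That theorem rests on the construction of Stein neighbourhoods, the embedding theorem for Stein manifolds, and holomorphic retractions.

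Extensions and variants of (a) appear in [AF, §10] and [D]. Magnússon and Ritter [MR, Theorem 5.2] recently proved a stronger form of the step that attaches a segment, again using Stein neighbourhoods.

The proof of (b) in [FW] quotes a construction of Kaliman and Zaidenberg [KZ]: a surface that contains a rational curve and has a smooth hyperbolic normalization.

### What is new

The contribution is the proof. We keep the segment of [FW] and the Baire argument of [K], and replace the three substantial ingredients.

| Step | Previous proofs | This paper |
|---|---|---|
| Approximation | Manifold-valued Mergelyan theorem, via Stein theory | One contraction on a space of continuous functions |
| Return to $\Delta$ | Riemann maps and a normal families lemma | The formula $z+1-(1-z)^t$ |
| Counterexample | Kaliman–Zaidenberg surface and Kobayashi distance | Parity of a vanishing order on $x_0x_1^2=x_2^2x_3$ |

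The complete proof is in §§2–4. It uses calculus, basic function theory in one variable, the theorems of Banach and Baire, and the standard property of the Cauchy kernel:

**(C)** If $v$ is bounded and measurable on $\mathbb C$ with compact support, then $u=v*\frac1{\pi z}$ is continuous and $\bar\partial u=v$ in the sense of distributions.

Section 5 is not needed for the Theorem. It recovers the refinement in [FW] in which the image contains a prescribed countable set.

### Sources of the ideas

Correcting a $\bar\partial$-error supported on a set of small area goes back to Hartogs and Rosenthal [HR]. For the correction of almost holomorphic maps into manifolds, see Rosay [R] and Chakrabarti [Ch].

Step 1 below is a smooth, local version of Gromov's composed sprays [G]. A semilinear form of the Cauchy–Riemann equation is also used by Du, Guo and Xie [DGX, §4]. The kernel in Step 2 is a weighted kernel of Berndtsson–Andersson type [BA]. We use its weight in the way Bielecki's exponential norm is used for ordinary differential equations.

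The parity argument in §4 is known for formal arcs on the Whitney umbrella; see [HW], where it is credited to Hickel.

## 2. The approximation lemma

Fix a complete Hermitian metric on $X$, with distance $d$, and let $n=\dim X$. For a smooth map $F$ from a plane domain to $X$, write $\bar\partial F=F_{\bar z}$. Computed in holomorphic charts, this is a well-defined vector in the holomorphic tangent space $T_{F(z)}X$.

**Lemma.** *Let $F:\mathbb C\to X$ be smooth, and suppose that $\bar\partial F=0$ almost everywhere on a compact set $K\subset\mathbb C$. For every $\varepsilon>0$ there are an open set $W\supset K$ and a holomorphic map $g:W\to X$ with $d(g,F)<\varepsilon$ on $W$.*

For the set $K$ that we need, this statement is a case of the known Mergelyan theorem [F2, Theorem 1.4]. We prove it directly.

**Proof.**

*Step 1: reduction to an equation in $\mathbb C^N$.* Choose holomorphic charts $\kappa_1,\dots,\kappa_m$ of $X$ and functions $\chi_1,\dots,\chi_m\in C_c^\infty(\mathbb C)$ with no common zero on $K$, such that $F(\operatorname{supp}\chi_j)$ lies in the domain of $\kappa_j$.

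Let $w=(w_1,\dots,w_m)\in(\mathbb C^n)^m=\mathbb C^N$ be small. Define $E(z,w)\in X$ by starting at $F(z)$ and applying, for $j=1,\dots,m$ in turn, the translation
$$x\longmapsto\kappa_j^{-1}\bigl(\kappa_j(x)+\chi_j(z)w_j\bigr).$$
For small $w$ this formula makes sense when $z$ is near $\operatorname{supp}\chi_j$. For $z\notin\operatorname{supp}\chi_j$ we read it as the identity. Thus $E$ is smooth, it is holomorphic in $w$, and $E(z,0)=F(z)$.

For $z\in K$ the derivative $E_w(z,0):\mathbb C^N\to T_{F(z)}X$ is onto, because some $\chi_j(z)\ne0$. Choose a bounded open set $V\supset K$ and a ball $B=\{|w|\le\rho\}$ such that, on a neighbourhood of $\overline V\times B$, the map $E_w$ is onto and $d(E(z,w),F(z))<\varepsilon$. On that neighbourhood put
$$Q=-E_w^*(E_wE_w^*)^{-1}E_{\bar z}.$$
This is a smooth $\mathbb C^N$-valued function with $E_wQ=-E_{\bar z}$. Since $E_{\bar z}(z,0)=\bar\partial F(z)$, we have $Q(z,0)=0$ for almost every $z\in K$. Fix $L>0$ such that
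$$|Q(z,w)|\le L,\qquad |Q(z,w)-Q(z,w')|\le L|w-w'|\qquad(z\in V,\ w,w'\in B).$$

Since $E$ is holomorphic in $w$, the chain rule gives, for smooth $B$-valued $u$,
$$\bar\partial\bigl[E(z,u(z))\bigr]=E_w(z,u)\bigl(\bar\partial u-Q(z,u)\bigr).\tag{1}$$

It now suffices to find an open set $W$ with $K\subset W\subset V$ and a continuous $u:W\to B$ such that
$$\bar\partial u=Q(z,u)\tag{2}$$
in the sense of distributions. Indeed, put $g(z)=E(z,u(z))$, so that $d(g,F)<\varepsilon$. The mollifications $u_k$ of $u$ satisfy $u_k\to u$ and $\bar\partial u_k\to Q(z,u)$ locally uniformly. So the maps $E(z,u_k(z))$ converge to $g$, and by (1) their $\bar\partial$-derivatives converge to $0$, both locally uniformly. By the theorems of Green and Morera, applied in charts, $g$ is holomorphic.

*Step 2: a right inverse of $\bar\partial$ with small norm.* Let $W\subset V$ be open and let $\lambda>0$. The bounded continuous maps $v:W\to\mathbb C^N$ form a Banach space under the norm
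$$\|v\|=\sup_{z\in W}e^{-\lambda|z|^2}|v(z)|.$$
With $dA$ denoting area measure, define
$$Tv(z)=\frac1\pi\int_W\frac{e^{2\lambda\bar\zeta(z-\zeta)}}{z-\zeta}\,v(\zeta)\,dA(\zeta).$$
The kernel differs from the Cauchy kernel by a continuous function that is entire in $z$. By (C), $Tv$ is continuous on $\mathbb C$ and $\bar\partial Tv=v$ on $W$. The identity
$$\bigl|e^{2\lambda\bar\zeta(z-\zeta)}\bigr|=e^{\lambda(|z|^2-|\zeta|^2-|z-\zeta|^2)}\tag{3}$$
gives
$$\|Tv\|\le\frac{\|v\|}{\pi}\int_{\mathbb C}\frac{e^{-\lambda|\xi|^2}}{|\xi|}\,dA(\xi)=\sqrt{\pi/\lambda}\;\|v\|.$$
Fix $\lambda=4\pi L^2$. Then $\|T\|\le 1/(2L)$ for every choice of $W$.

*Step 3: the contraction.* Fix $\delta>0$ with $\delta e^{\lambda|z|^2}\le\rho$ on $V$. Every $u$ with $\|u\|\le\delta$ takes values in $B$. For such $u$ put
$$Pu=T\bigl[Q(\cdot,u(\cdot))\bigr].$$
By Step 2, $\|Pu-Pu'\|\le\frac12\|u-u'\|$. Since $Q(\cdot,0)$ vanishes almost everywhere on $K$, (3) also gives
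$$\|P0\|\le\frac L\pi\sup_z\int_{W\setminus K}\frac{dA(\zeta)}{|z-\zeta|}\le 2L\sqrt{\operatorname{area}(W\setminus K)/\pi}.$$
The last inequality holds because, among sets of a given area, the integral is largest for the disc centred at $z$.

The constants $L,\lambda,\delta$ do not depend on $W$. We now choose $W\supset K$ with $\operatorname{area}(W\setminus K)$ so small that $\|P0\|\le\delta/2$. Then $P$ is a contraction of the closed ball $\{\|u\|\le\delta\}$ into itself. Its fixed point solves (2). ∎

## 3. Proof of (a)

The space $\mathrm{Hol}(\Delta,X)$ is completely metrizable, since $d$ is complete and locally uniform limits of holomorphic maps are holomorphic. For a nonempty open set $U\subset X$, the set
$$G_U=\{f\in\mathrm{Hol}(\Delta,X): f(\Delta)\cap U\neq\emptyset\}$$
is open. The maps with dense image form the intersection of the sets $G_U$ as $U$ runs through a countable base. By Baire's theorem, it suffices to show that each $G_U$ is dense.

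Let $f\in\mathrm{Hol}(\Delta,X)$. Replacing $f(z)$ by $f(rz)$ with $r<1$ close to $1$, we may assume that $f$ is holomorphic on $\{|z|<R\}$ for some $R\in(1,2)$.

Take a smooth $\chi:\mathbb C\to[0,1]$ that equals $1$ on $\overline\Delta$ and has compact support in $\{|z|<R\}$. Since $X$ is connected, there is a smooth path $\gamma:\mathbb R\to X$ with $\gamma(s)=f(0)$ for $s\le R$ and $\gamma(2)\in U$. The map
$$F(z)=\begin{cases}f(\chi(z)z),&|z|<R,\\ \gamma(|z|),&|z|\ge R\end{cases}$$
is smooth and equals $f$ on $\Delta$. Hence $\bar\partial F=0$ almost everywhere on $K=\overline\Delta\cup[1,2]$. The Lemma gives a holomorphic map $g$ on an open set $W\supset K$ such that $g(2)\in U$ and $g$ is as close to $f$ on $\Delta$ as we wish.

For $t>0$ define, using the principal branch,
$$\varphi_t(z)=z+1-(1-z)^t,\qquad z\in\Delta .$$
Then $\varphi_t\to\mathrm{id}$ locally uniformly as $t\to0$. For each fixed $t$, we have $\varphi_t(z)\to2$ as $z\to1$.

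Moreover, $\varphi_t(\Delta)\subset W$ for small $t$. To see this, choose $\eta\in(0,1)$ so that $W$ contains the $2\eta$-neighbourhood of $K$, and split $\Delta$ into two parts.

- Where $|1-z|\ge\eta$, the function $\log(1-z)$ is bounded, so $\varphi_t(z)\to z$ uniformly.
- Where $|1-z|<\eta$, the number $(1-z)^t$ has modulus $s\in(0,1)$ and argument at most $\pi t/2$ in absolute value. So $\varphi_t(z)$ is within $\eta+\pi t/2$ of the point $2-s\in[1,2]$.

Thus, for small $t$, the disc $g\circ\varphi_t$ is defined. It belongs to $G_U$, because it tends to $g(2)\in U$ as $z\to1$. As $t\to0$ it converges to $g|_\Delta$. Hence $G_U$ is dense. ∎

## 4. Proof of (b)

Consider the projective Whitney umbrella
$$Y=\{x_0x_1^2=x_2^2x_3\}\subset\mathbb P^3 .$$
It is irreducible, because its equation has degree one in $x_0$ with coprime coefficients. Its singular locus is the line $\ell=\{x_1=x_2=0\}$.

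Let $f(z)=[1:0:0:z]$. Every $g\in\mathrm{Hol}(\Delta,Y)$ sufficiently close to $f$ has the form $[1:g_1:g_2:g_3]$ on $\{|z|\le\frac12\}$, where
$$g_1^2=g_2^2g_3,\qquad |g_3(z)-z|<\tfrac12 .$$
By Rouché's theorem, $g_3$ has a simple zero $a$ with $|a|<\frac12$. If $g_2\not\equiv0$, then the square $g_1^2=g_2^2g_3$ vanishes to odd order at $a$, which is impossible. So $g_1=g_2=0$ on $\{|z|<\frac12\}$, and the identity theorem gives $g(\Delta)\subset\ell$. Therefore no disc near $f$ has dense image in $Y$. ∎

## 5. Complement: passing through a countable set

The same proof gives [FW, Proposition 2].

**Proposition.** *Let $X$ be a connected complex manifold and let $p_1,p_2,\ldots\in X$. The discs whose images contain every $p_j$ are dense in $\mathrm{Hol}(\Delta,X)$.*

**Proof.** We first show that in the Lemma one can require $g=F$ on a given finite set $Z\subset K$. Let $q_a$, for $a\in Z$, be the Lagrange polynomials: $q_a(a)=1$ and $q_a=0$ on $Z\setminus\{a\}$. Replace $T$ by
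$$\widetilde Tv(z)=Tv(z)-\sum_{a\in Z}q_a(z)\,e^{2\lambda\bar a(z-a)}\,Tv(a).$$
Then $\bar\partial\widetilde Tv=v$, and $\widetilde Tv=0$ on $Z$. By (3),
$$\|\widetilde Tv\|\le C\|Tv\|,\qquad C=1+\sum_{a\in Z}\sup_V|q_a|,$$
and $C$ is independent of $\lambda$ and $W$. So Steps 2 and 3 apply with $CL$ in place of $L$ in the choices of $\lambda$ and $W$. The fixed point vanishes on $Z$, and hence $g=F$ there.

Now suppose that $f(a_j)=p_j$ for $j<k$, with $a_j\in\Delta$. Repeat the construction of §3, taking $r$ so close to $1$ that all $a_j/r$ lie in $\Delta$. Choose $\gamma$ with $\gamma(b)=p_k$ for some $b\in(R,2)$, and require $g=F$ at $b$ and at the points $a_j/r$.

The function $\varphi_t$ is real on $[0,1)$, vanishes at $0$ and tends to $2$ at $1$. It therefore takes the value $b$. By Rouché's theorem, for small $t$ it also takes each value $a_j/r$ at a point close to $a_j/r$. So we obtain discs $g\circ\varphi_t$ arbitrarily close to $f$ that pass through $p_k$ and take the values $p_j$, for $j<k$, at points arbitrarily close to $a_j$.

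Start from any disc and any $\varepsilon>0$, and do this for $k=1,2,\dots$. At step $k$, move the disc by less than $2^{-k}\varepsilon$ in a complete metric on $\mathrm{Hol}(\Delta,X)$. Also move each previously marked point $a_j$ by less than $2^{-k}$ in the Poincaré metric. The discs converge to a disc within $\varepsilon$ of the initial one. For each $j$, the $j$-th marked points converge to a point of $\Delta$, and the limit disc maps that point to $p_j$. ∎
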